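\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{thmprime}{Theorems A$'$ and B$'$}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\bW}{\mathbf W}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Leb}{Leb}
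\DeclareMathOperator{\Lip}{Lip}

\title[An entropy proof of the Khintchine dichotomy]{An entropy proof of the Khintchine dichotomy for self-similar measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\'enard, He and Zhang proved that every self-similar measure on the line obeys Khintchine's theorem. We give a short proof of this result in full generality. It uses no projection theorem, sum-product estimate or multislicing. The dimension of the underlying random walk on the space of lattices is controlled by the chain rule for Shannon entropy and a maximum principle. A martingale argument then transfers the dichotomy from Lebesgue measure.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\lambda$ be a finitely supported probability measure on the invertible affine maps of $\R$, and suppose that the maps in its support have no common fixed point. A probability measure $\sigma$ on $\R$ is \emph{self-similar} if, for some such $\lambda$,
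\begin{equation}\label{eq:ss}
\sigma=\int\phi_\star\sigma\dd\lambda(\phi).
\end{equation}
The maps may overlap, expand or reverse orientation. Lebesgue measure on $[0,1]$ and the natural measure on the middle-thirds Cantor set are examples.

For $\psi:\N\to\R_{>0}$, let $W(\psi)$ be the set of $s\in\R$ such that $|qs-p|<\psi(q)$ has infinitely many solutions $(p,q)\in\Z\times\N$. Khintchine \cite{Kh} showed that, for non-increasing $\psi$, this set is Lebesgue null if $\sum\psi(q)$ converges and conull if it diverges. Following a question of Mahler \cite{Mahler}, Kleinbock, Lindenstrauss and Weiss \cite{KLW} asked whether fractal measures behave in the same way. The purpose of this paper is to give a simpler proof of the answer found by B\'enard, He and Zhang \cite{BHZ}.

\begin{thmx}[Khintchine dichotomy]\label{thmA}
If $\sigma$ is self-similar and $\psi:\N\to\R_{>0}$ is non-increasing, then
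\[
\sigma(W(\psi))=\begin{cases}0&\text{if }\sum_q\psi(q)<\infty,\\ 1&\text{if }\sum_q\psi(q)=\infty.\end{cases}
\]
\end{thmx}

Before \cite{BHZ}, results were available for particular functions $\psi$ \cite{Weiss,KLW,EFS,SW} and for measures that are large in a suitable sense \cite{KL,Yu,DJ}. The theorem has since been extended to $\R^d$ \cite{BHZ2} and to smooth images of self-similar measures \cite{Shao}. To our knowledge, every existing proof of Theorem~\ref{thmA} depends on Bourgain's discretized projection theorem \cite{Bou}. That theorem now has a short proof \cite{OSW}, but it enters \cite{BHZ} through two further layers: Shmerkin's non-linear version \cite{Shm} and the multislicing theorem of B\'enard and He \cite{BH}.

\medskip
As in \cite{KL,BHZ}, the dichotomy comes from an equidistribution statement. Let $X=\SL_2(\R)/\SL_2(\Z)$ be the space of unimodular lattices in $\R^2$, with Haar probability measure $m_X$. The \emph{height} $\hgt(x)$ is the maximum of $1$ and the reciprocal length of a shortest non-zero vector of $x$. All matrices of determinant $\pm1$ act on $X$, preserving $m_X$. For $t\ne0$ and $s\in\R$, put
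\[
a(t)=|t|^{-1/2}\begin{pmatrix}t&0\\0&1\end{pmatrix},\qquad u(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix}.
\]
Let $\|f\|_{\Lip}$ be the sum of the supremum norm and the Lipschitz constant of $f$.

\begin{thmx}[Effective equidistribution]\label{thmB}
If $\sigma$ is self-similar, there is $c>0$ such that for all $x\in X$, all $|t|\ge1$ and all bounded Lipschitz $f:X\to\R$,
\[
\Bigl|\int f(a(t)u(s)x)\dd\sigma(s)-m_X(f)\Bigr|\ll_\sigma\|f\|_{\Lip}\hgt(x)\,|t|^{-c}.
\]
\end{thmx}

This is also due to \cite{BHZ}, where the lattice is arbitrary (see Remark~\ref{rem:lattices}). The proof there studies a random walk on $X$ attached to $\lambda$, in three phases. The walk acquires positive dimension, multislicing raises this dimension towards $3$, and an $L^2$ estimate concludes. We keep the last phase and replace the first two by a single argument.

Multislicing shows that a typical group element increases dimension, which is a sum-product phenomenon. We only need the much softer fact that it does not decrease dimension. The gain comes instead from averaging over the group elements. Suppose that the walk visits a set of dimension $\alpha<3$ with a probability that is not exponentially small. Take $\alpha$ minimal and condition on the visit. Consider a block $W$ of consecutive steps, leading from $x$ to $y$.
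\begin{enumerate}
\item The entropy of $y$ at a given scale is at least the average of the entropies of $x$ at three scales, plus the information that $y$ carries about $W$.
\item Minimality of $\alpha$ forces equality. So $y$ carries no information about $W$, and the expanding direction reveals only a fraction $\alpha/3$ of the entropy that it could.
\item Since $y$ has forgotten $W$, we can run the block forwards and backwards several times with fresh randomness. This preserves the law of $x$ and moves $x$ along its horocycle by a random amount of dimension almost $1$. The expanding direction therefore reveals full entropy, and $\alpha=3$.
\end{enumerate}
The passage to Theorem~\ref{thmA} is shorter too. A martingale argument shows that $\sigma$ and Lebesgue measure give the same mass to the relevant limsup sets, so double equidistribution and variance estimates are not needed. We do not reprove the supplementary counting estimates of \cite{BHZ}.

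Several ideas come from earlier work. The random walk goes back to Simmons and Weiss \cite{SW}, its recurrence is proved by the method of Eskin and Margulis \cite{EM}, and Section~\ref{sec:equi} follows \cite[Section~5]{BHZ}. Lemma~\ref{lem:balance} is an entropy form of the subcritical estimates in \cite{BH}, proved like the inequalities of Shearer and Han \cite{Han}. Comparing the entropies of expanding and contracting directions to obtain invariance is in the spirit of \cite{LY,EMi}. Lemma~\ref{lem:flat} is a variant of results of Kaufman \cite{Kau} and Tsujii \cite{Tsu}, and uses a disintegration into random convolutions as in \cite{GSSY,BB}. The resampling in step (3) is the device behind the entropic Balog--Szemer\'edi--Gowers lemma \cite{Tao}.

\medskip
\noindent\textbf{Infinite support.} Write an affine map as $\phi(s)=r_\phi s+b_\phi$. The proof covers the more general setting of \cite{BHZ} at no extra cost.

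\begin{thmprime}
Theorems~\ref{thmA} and~\ref{thmB} hold for any probability measure $\sigma$ satisfying \eqref{eq:ss}, provided that the support of $\lambda$ has no common fixed point and $\int(|r_\phi|^\eta+|r_\phi|^{-\eta}+|b_\phi|^\eta)\dd\lambda(\phi)<\infty$ for some $\eta>0$.
\end{thmprime}

\noindent\textbf{Structure of the paper.} Section~\ref{sec:prelim} sets up the walk and proves its regularity and recurrence properties. Section~\ref{sec:dim} contains the entropy argument. Theorem~B$'$ is proved in Section~\ref{sec:equi} and Theorem~A$'$ in Section~\ref{sec:dich}. Apart from textbook probability and information theory, we quote three results: Khintchine's classical theorem, mixing of the horocycle flow with a rate, and the Bougerol--Picard criterion for contraction on average.

\section{Preliminaries}\label{sec:prelim}

This section introduces the random walk and proves the two facts about it that we need: flattening and recurrence.

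\subsection{Notation and conventions}
We fix $\lambda$ and $\sigma$ as in Theorems A$'$ and B$'$. Implied constants may depend on $\lambda$. The letter $c$ denotes a positive constant that may change from line to line. The exponent $\gamma\in(0,1)$ is small in terms of $\lambda$ and will be decreased finitely many times.

\medskip
\noindent\textbf{Geometry of $X$.} The distance $d$ on $X$ is induced by a right-invariant Riemannian metric on $\SL_2(\R)$. We use the following standard facts, in which $c_0>0$ is absolute and $v\in\mathfrak{sl}_2(\R)$.
\begin{enumerate}
\item[(G1)] A matrix $g$ acts as a $\|\Ad g\|$-Lipschitz map, and $\hgt(gx)\le\|g\|\hgt(x)$. If $g=a(1/r)u(b)$, then $\|\Ad g^{\pm1}\|\ll\max(|r|,|r|^{-1})(1+|b|)^2$.
\item[(G2)] If $d(x,x')\le c_0$, then $x'=\exp(v)x$ for some $|v|\ll d(x,x')$. The map $v\mapsto\exp(v)x$ is bi-Lipschitz on $\{|v|\le c_0\hgt(x)^{-2}\}$, with absolute constants.
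\item[(G3)] If $A\ge1$, a ball of radius $A\delta\le1$ contains $O(A^3)$ points of any $\delta$-separated set.
\end{enumerate}
The horocycle flow mixes at a polynomial rate \cite{Rat}, \cite[Section~6]{EMV}: if $m_X(f)=0$, then
\begin{equation}\label{eq:mix}
|\langle f\circ u(s),f\rangle_{L^2}|\ll(1+|s|)^{-c}\|f\|_{\Lip}^2 .
\end{equation}
This form follows from the usual one, with Sobolev norms, by mollification.

\medskip
\noindent\textbf{Coin flips.} By \cite[Theorem~2.5]{BP}, under our assumptions on $\lambda$ a solution of \eqref{eq:ss} exists only if $\int\log|r_\phi|\dd\lambda<0$. Take independent maps $\phi_i',\phi_i''$ of law $\lambda$ and independent fair bits $\eps_i\in\{0,1\}$, for $i\ge1$. Let $\phi_i$ be $\phi_i'\circ\phi_i''$ if $\eps_i=0$, and $\phi_i''\circ\phi_i'$ if $\eps_i=1$. The two orders give the same ratio, so
\[
\phi_i(s)=r_is+c_i+\eps_i\beta_i,
\]
where the triples $\omega_i=(r_i,c_i,\beta_i)$ are i.i.d.\ and independent of the bits. We call $(\omega_i,\eps_i)$ the $i$-th \emph{step}. We have
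\[
\ell:=-\E\log|r_1|>0\qquad\text{and}\qquad\PP(\beta_1\ne0)>0.
\]
Indeed, if $\beta_1=0$ almost surely, then the maps in the support of $\lambda$ commute. One of them has ratio different from $1$, and all of them would fix its unique fixed point.

Put $R_n=r_1\cdots r_n$ and
\[
b_n=\phi_1\circ\dots\circ\phi_n(0)=\sum_{i\le n}R_{i-1}(c_i+\eps_i\beta_i).
\]
For small $\gamma$ we have $\E|r_1|^\gamma<1$. Hence $b_n$ converges almost surely to some $b_\infty$, and
\begin{equation}\label{eq:moment}
\sup_{n\le\infty}\E|b_n|^\gamma<\infty.
\end{equation}
If $s$ has law $\sigma$ and is independent of the steps, then $b_n+R_ns$ has law $\sigma$. So $b_\infty$ has law $\sigma$. Moreover $b_\infty=b_n+R_ns_n$, where $s_n$ has law $\sigma$ and is independent of the first $n$ steps. By Cram\'er's theorem, for each $\eta>0$ there is $c_\eta>0$ with
\begin{equation}\label{eq:cramer}
\PP\bigl(\bigl|\log|R_n|+\ell n\bigr|>\eta n\bigr)\ll_\eta e^{-c_\eta n}.
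\end{equation}

\noindent\textbf{The walk.} The relation $a(t)u(s)=u(ts)a(t)$ shows that $g_n:=a(1/R_n)u(b_n)$ is the left product of the i.i.d.\ matrices $a(1/r_i)u(c_i+\eps_i\beta_i)$, and that
\begin{equation}\label{eq:cocycle}
a(t)u(b_n+R_ns)=a(tR_n)u(s)g_n.
\end{equation}
The walk started at $x_0\in X$ is $x_n=g_nx_0$.

\subsection{Regularity of self-similar measures}
Keep $\omega=(\omega_i)$ fixed and compute $b_n$ with $2p$ independent strings of bits, obtaining $b_n^{(1)},\dots,b_n^{(2p)}$. Put
\[
S_{n,p}=\sum_{\nu=1}^p\bigl(b_n^{(2\nu-1)}-b_n^{(2\nu)}\bigr).
\]
For large $p$, this sum has dimension close to $1$.

\begin{lemma}[Flattening]\label{lem:flat}
For each $\kappa>0$ there are $p\in\N$ and $c>0$ with the following property. Let $\delta\in(0,1)$ and $n\ge\frac2\ell\log\frac1\delta$. For all $\omega$ outside a set of probability $O_\kappa(\delta^c)$, every interval $J$ of length $\delta$ satisfies
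\[
\PP(S_{n,p}\in J\mid\omega)\ll\delta^{1-\kappa}.
\]
\end{lemma}

\begin{proof}
Let $w_i=R_{i-1}\beta_i$. Given $\omega$, the Fourier transform of $S_{n,p}$ is $\Phi_n(\xi)=\prod_{i\le n}\cos^{2p}(\pi w_i\xi)$. By Esseen's inequality, the probability in question is $\ll\delta\int_{|\xi|\le1/\delta}\Phi_n$. Define
\[
I_n=\sup_{a\in\R}\int_a^{a+1/|R_n|}\Phi_n,\qquad
Z_N=\sup_{a\in\R}\sum_{0\le l\le1/|R_N|}\ \max_{[a+l,\,a+l+1]}\Phi_N,
\]
where $l$ runs over integers. Let primes denote quantities computed from $\omega_{n+1},\dots,\omega_{n+N}$. Then $\Phi_{n+N}(\xi)=\Phi_n(\xi)\Phi_N'(R_n\xi)$. Cutting an interval of length $1/|R_{n+N}|$ into pieces of length $1/|R_n|$ gives $I_{n+N}\le I_nZ_N'$. As $I_0=1$, independence yields
\begin{equation}\label{eq:submult}
\E I_{kN}^\gamma\le(\E Z_N^\gamma)^k\qquad(k\ge0).
\end{equation}

Let $w$ be the last non-zero term of the list $1,w_1,\dots,w_N$. We claim that
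\[
\limsup_{p\to\infty}Z_N\ll1+|w/R_N|.
\]
If $|w|\ge1$, this follows from the trivial bound $Z_N\le1+1/|R_N|$. If $|w|<1$, only $O(1+|w/R_N|)$ of the unit intervals come within distance $1$ of $w^{-1}\Z$. On the others, $\Phi_N\le\cos^{2p}(\pi w)$, which tends to $0$. This proves the claim.

For small $\gamma$ we have $\theta:=\E[|r_1|^{-\gamma};\beta_1=0]<1$. Summing over the position of $w$ in the list,
\[
\E|w/R_N|^\gamma\le\theta^N+\E|\beta_1/r_1|^\gamma\sum_{l\ge0}\theta^l\ll1.
\]
By dominated convergence there is $C_0\ge1$, independent of $N$, such that $\E Z_N^\gamma\le C_0$ once $p$ is large in terms of $N$.

Choose $N$ large in terms of $\kappa$, and then such a $p$. Let $n_0$ be the largest multiple of $N$ not exceeding $\frac2\ell\log\frac1\delta$. By \eqref{eq:submult},
\[
\PP(I_{n_0}>\delta^{-\kappa})\le\delta^{\kappa\gamma}C_0^{n_0/N}\le\delta^{\kappa\gamma/2}.
\]
By \eqref{eq:cramer}, $\PP(|R_{n_0}|>\delta)\ll_\kappa\delta^c$. Outside these two events, $\int_{|\xi|\le1/\delta}\Phi_n\le2I_{n_0}\le2\delta^{-\kappa}$, because $\Phi_n\le\Phi_{n_0}$.
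\end{proof}

\begin{corollary}[H\"older regularity]\label{cor:holder}
If $J$ is an interval of length $\delta\in(0,1)$ and $\frac2\ell\log\frac1\delta\le n\le\infty$, then $\PP(b_n\in J)\ll\delta^\gamma$.
\end{corollary}

\begin{proof}
For finite $n$, we have $\PP(b_n\in J\mid\omega)^{2p}\le\PP(|S_{n,p}|\le p\delta\mid\omega)$. Apply Lemma~\ref{lem:flat} with $\kappa=1/2$ and integrate over $\omega$. The case $n=\infty$ follows by passing to the limit.
\end{proof}

\subsection{Recurrence of the walk}

\begin{lemma}[Recurrence]\label{lem:rec}
For all $x_0\in X$ and $n\ge0$, we have $\E\hgt(x_n)^\gamma\ll e^{-cn}\hgt(x_0)^\gamma+1$.
\end{lemma}

\begin{proof}
Let $v=(v_1,v_2)$ be a unit vector, so that $|g_nv|\ge|R_n|^{-1/2}|v_1+b_nv_2|$. The event $|v_1+b_nv_2|\le e^{-\ell n/8}$ has probability $O(e^{-cn})$. This follows from Corollary~\ref{cor:holder} if $|v_2|\ge e^{-\ell n/16}$, and from \eqref{eq:moment} otherwise. By \eqref{eq:cramer}, we thus have $|g_nv|\ge e^{\ell n/8}$ outside an event of probability $O(e^{-cn})$. On that event we use $|g_nv|^{-1}\le\|g_n\|$ and the Cauchy--Schwarz inequality:
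\[
\E|g_nv|^{-\gamma}\le e^{-\gamma\ell n/8}+O(e^{-cn/2})\bigl(\E\|g_1\|^{2\gamma}\bigr)^{n/2}.
\]
After decreasing $\gamma$, with $c$ fixed, this is at most $1/2$ for some $n=N$ independent of $v$.

Now let $v$ be a shortest non-zero vector of $x_0$. The vectors of $x_0$ not parallel to $v$ have length at least $1$, so $\hgt(x_N)^\gamma\le|g_Nv|^{-\gamma}+\|g_N\|^\gamma$. Hence $\E\hgt(x_N)^\gamma\le\frac12\hgt(x_0)^\gamma+O(1)$. Iterate this, and use (G1) for the fewer than $N$ remaining steps.
\end{proof}

\section{High dimension}\label{sec:dim}

The aim of this section is to show that the walk is exponentially unlikely to be found in a set of dimension less than $3$.

\begin{proposition}[High dimension]\label{prop:dim}
For each $\kappa\in(0,1)$ there is $C\ge1$ with the following property. Let $x_0\in X$, $L\ge C$ and $n\ge C(L+\log\hgt(x_0))$. If $E\subseteq X$ is a union of at most $e^{(3-\kappa)L}$ balls of radius $e^{-L}$, then $\PP(x_n\in E)\le e^{-L/C}$.
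\end{proposition}

We write $H$ for Shannon entropy, $I$ for mutual information and $D$ for relative entropy. Entropies are taken only of variables with finitely many values, but we condition on arbitrary variables. Besides the chain rule and the data processing inequality, we use the following consequence of the latter. For probability measures $\mu,\nu$ and an event $A$,
\begin{equation}\label{eq:rare}
\nu(A)\log\frac1{\mu(A)}\le D(\nu\|\mu)+\log2.
\end{equation}

\subsection{A minimal counterexample}
A \emph{trap of dimension $a\ge0$} is a sequence of quadruples $(L,n,x_0,E)$ such that
\begin{itemize}
\item $L\to\infty$ and $L+\log\hgt(x_0)=o(n)$;
\item $E$ is a union of at most $e^{aL+o(L)}$ balls of radius $e^{-L}$;
\item $\PP(x_n\in E)\ge e^{-o(L)}$.
\end{itemize}
Suppose that Proposition~\ref{prop:dim} fails. Then there is a trap of dimension less than $3$. Let $\alpha\in[0,3)$ be the infimum of the dimensions of traps. A diagonal argument gives a trap of dimension exactly $\alpha$, which we fix. All asymptotic notation in this section refers to this sequence. To keep later indices integral we divide $L$ by $8$, so that $E$ is a union of at most $e^{8\alpha L+o(L)}$ balls of radius $e^{-8L}$.

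\medskip
\noindent\textbf{Blocks.} Let $m=\lceil L/\ell\rceil$. For integers $0\le t<t+k\le10$, consider the $km$ steps leading from
\[
x=x_{n-(t+k)m}\qquad\text{to}\qquad y=x_{n-tm}.
\]
We call them a \emph{block of length $k$} and denote them by $W=(\omega,\eps)$, where $\eps$ is the string of bits. Define $r$, $b$ and $g=a(1/r)u(b)$ from these steps just as $R_n$, $b_n$ and $g_n$ were defined from the first $n$ steps. Thus $y=gx$.

Fix $\eta>0$. By \eqref{eq:moment}, \eqref{eq:cramer} and Lemma~\ref{lem:rec}, outside an event of probability $O_\eta(e^{-c_\eta L})$ every block satisfies $|\log|r|+kL|\le\eta L$ and $|b|,\hgt(x),\hgt(y)\le e^{\eta L}$. If $\eta\to0$ slowly enough along the sequence, the exceptional probability is at most $\frac12\PP(x_n\in E)$. So there is an event $\Omega\subseteq\{x_n\in E\}$, with $\PP(\Omega)\ge e^{-o(L)}$, on which every block satisfies
\begin{equation}\label{eq:tame}
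|r|=e^{-kL+o(L)},\qquad |b|,\ \hgt(x),\ \hgt(y)\le e^{o(L)}
\end{equation}
uniformly. In particular $g^{\pm1}$ is $e^{kL+o(L)}$-Lipschitz.

\emph{For the rest of the section, all random variables are considered under $\QQ=\PP(\,\cdot\mid\Omega)$.} We have $D(\QQ\|\PP)=-\log\PP(\Omega)=o(L)$. Under $\PP$, the block $W$ is independent of $x$, and $\eps$ is uniform and independent of $(x,\omega)$. The chain rule for relative entropy therefore gives
\begin{equation}\label{eq:indep}
\E\,D(\QQ_{W\mid x}\|\PP_W)=o(L),\qquad H(\eps\mid x,\omega)\ge km\log2-o(L).
\end{equation}
The first quantity equals $I(x;W)+D(\QQ_W\|\PP_W)$, so both of these terms are $o(L)$.

\medskip
\noindent\textbf{Scales.} For each integer $j\ge1$, fix a maximal $e^{-jL}$-separated subset of $X$. Let $[x]_j$ be a measurably chosen nearest point to $x$ in this set. For real $s$, put $[s]_j=\lfloor e^{jL}s\rfloor$. We say that $A$ \emph{determines} $B$ if each value of $A$ leaves at most $e^{o(L)}$ possible values of $B$; then $H(B\mid A)=o(L)$. By (G3), any variable that confines $x$ to a set of diameter $e^{-jL+o(L)}$ determines $[x]_j$.

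\begin{lemma}\label{lem:min}
For fixed $0\le t\le10$ and $j\ge1$, we have $H([x_{n-tm}]_j)\ge\alpha jL-o(L)$.
\end{lemma}

\begin{proof}
Suppose that the entropy is at most $(\alpha-2\eta)jL$ along a subsequence, where $\eta>0$. At most $e^{(\alpha-\eta)jL}$ values of $[x_{n-tm}]_j$ have probability at least $e^{-(\alpha-\eta)jL}$. By Markov's inequality, applied to minus the logarithm of the probability of a value, they have total probability at least $\eta/\alpha$. The balls of radius $e^{-jL}$ around them thus contain $x_{n-tm}$ with $\PP$-probability at least $\PP(\Omega)\eta/\alpha$. This is a trap of dimension $\alpha-\eta$, a contradiction.
\end{proof}

Call the pair $(t,j)$ \emph{tight} if $H([x_{n-tm}]_j)=\alpha jL+o(L)$. Since $x_n\in E$, the pair $(0,8)$ is tight.

\subsection{Entropy balance}
Let $W$ be a block of length $k$ from $x$ to $y$, and let $j\ge2k$. Write $H_i=H([x]_i)$, and put
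\[
H^+=H([y]_j\mid[x]_j,W),\qquad H^-=H([x]_j\mid[y]_j,W).
\]
These measure what $g$ reveals by expanding one direction and what it hides by contracting another. Each direction is one of three, and this is reflected in the next lemma.

\begin{lemma}[Balance]\label{lem:balance}
We have
\[
3H^+\ge H_{j+k}-H_j-o(L),\qquad 3H^-\le H_j-H_{j-k}+o(L).
\]
\end{lemma}

\begin{proof}
Let $\bW=(W_1,W_2,W_3)$ consist of three copies of $W$ that are conditionally independent given $x$. In this proof $r_i,b_i,g_i$ and $y_i=g_ix$ refer to $W_i$. By \eqref{eq:indep},
\[
I(x;\bW)+D(\QQ_{\bW}\|\PP_W^{\otimes3})=3\,\E\,D(\QQ_{W\mid x}\|\PP_W)=o(L).
\]
This has two consequences. First, conditioning on $\bW$ lowers $H([x]_{j+k}\mid[x]_j)$ and $H([x]_j\mid[y_i]_j,W_i)$ by at most $I(x;\bW)=o(L)$. Second, by Corollary~\ref{cor:holder} and \eqref{eq:rare}, for each fixed $\eta>0$ the $b_i$ are $e^{-\eta L}$-separated with probability $1-o(1)$. Letting $\eta\to0$ slowly, they are $e^{-o(L)}$-separated with probability $1-o(1)$.

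It therefore suffices to prove that, conditionally on any value of $\bW$ with this separation,
\begin{align}
H([x]_{j+k}\mid[x]_j)&\le\sum_{i=1}^3H([y_i]_j\mid[x]_j)+o(L),\label{eq:up}\\
\sum_{i=1}^3H([x]_j\mid[y_i]_j)&\le H([x]_j\mid[x]_{j-k})+o(L),\label{eq:down}
\end{align}
with uniform errors. Indeed, the left sides are $O(L)$ for every value of $\bW$, by (G1) and (G3), so the remaining values contribute $o(L)$. After averaging over $\bW$, the lemma follows from $H([x]_{j+k}\mid[x]_j)\ge H_{j+k}-H_j$ and $H([x]_j\mid[x]_{j-k})=H_j-H_{j-k}+O(1)$.

Fix such a value of $\bW$. For $w=\left(\begin{smallmatrix}w_0&w_+\\w_-&-w_0\end{smallmatrix}\right)$ and $b\in\R$, set
\[
P_w(b)=w_+-2w_0b-w_-b^2,\qquad
e(b)=\Ad(u(-b))\begin{pmatrix}0&0\\1&0\end{pmatrix}=\begin{pmatrix}-b&-b^2\\1&b\end{pmatrix}.
\]
The upper right entry of $\Ad(g_i)w$ is $r_i^{-1}P_w(b_i)$. Suppose that $x,x'$ are two possible outcomes with the same $[y_i]_j$. By (G2), $x'=\exp(w)x$ with $|\Ad(g_i)w|\ll e^{-jL}$. In view of \eqref{eq:tame}, this implies
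\begin{equation}\label{eq:plank}
|w|\le e^{-(j-k)L+o(L)},\quad
|P_w(b_i)|\le e^{-(j+k)L+o(L)},\quad
\operatorname{dist}(w,\R e(b_i))\le e^{-jL+o(L)}.
\end{equation}

\emph{Proof of \eqref{eq:up}.} Suppose that $x,x'$ have the same $[y_i]_j$ for all three $i$. Since $j-k\ge1$ and $\hgt(x)\le e^{o(L)}$, (G2) shows that the same $w$ occurs in \eqref{eq:plank} for each $i$. Lagrange interpolation at $b_1,b_2,b_3$ gives $|w|\le e^{-(j+k)L+o(L)}$. So the three $[y_i]_j$ together determine $[x]_{j+k}$, and \eqref{eq:up} follows by subadditivity.

\emph{Proof of \eqref{eq:down}.} Let $z=[x]_{j-k}$, and write $x=\exp(v)z$ with $|v|\ll e^{-(j-k)L}$. By Vandermonde's formula, the $e(b_i)$ form a basis whose matrix and inverse matrix have norm at most $e^{o(L)}$. Write $v=\sum_i\xi_ie(b_i)$ and $\zeta_i=[\xi_i]_j$. By (G2), given $z$, the variables $[x]_j$ and $(\zeta_1,\zeta_2,\zeta_3)$ determine each other.

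The first bound in \eqref{eq:plank} shows that $[y_i]_j$ determines $z$. If $x,x'$ have the same $[y_i]_j$ and the same $z$, then $\exp(v')=\exp(w)\exp(v)$ by (G2). Hence
\[
v'-v=w+O(e^{-2(j-k)L+o(L)}).
\]
As $2(j-k)\ge j$, the last bound in \eqref{eq:plank} shows that $[y_i]_j$ also determines $\zeta_l$ for $l\ne i$. Therefore
\[
H([x]_j\mid[y_i]_j)\le H\bigl(\zeta_i\mid z,(\zeta_l)_{l<i}\bigr)+o(L).
\]
By the chain rule, the right sides add up to $H(\zeta_1,\zeta_2,\zeta_3\mid z)+o(L)=H([x]_j\mid z)+o(L)$.
\end{proof}

\begin{corollary}[Maximum principle]\label{cor:max}
Suppose that $(t,j)$ is tight, $2k\le j$ and $t+k\le10$. Then $(t+k,j-k)$, $(t+k,j)$ and $(t+k,j+k)$ are tight. Moreover, the block of length $k$ ending at $y=x_{n-tm}$ satisfies
\[
I(W;[y]_j)=o(L),\qquad H^+=\tfrac\alpha3kL+o(L).
\]
\end{corollary}

\begin{proof}
Expanding $H([x]_j,[y]_j\mid W)$ in two ways gives $H([y]_j\mid W)=H([x]_j\mid W)+H^+-H^-$. Also $H([x]_j\mid W)=H_j-o(L)$, by \eqref{eq:indep}. Hence, up to $o(L)$,
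\[
H([y]_j)=I(W;[y]_j)+\Bigl(H^+-\frac{H_{j+k}-H_j}3\Bigr)+\Bigl(\frac{H_j-H_{j-k}}3-H^-\Bigr)+\frac{H_{j-k}+H_j+H_{j+k}}3.
\]
The left side is $\alpha jL+o(L)$. The first three terms on the right are at least $-o(L)$, by Lemma~\ref{lem:balance}. Each $H_i$ is at least $\alpha iL-o(L)$, by Lemma~\ref{lem:min}. So all of these inequalities are equalities up to $o(L)$.
\end{proof}

\subsection{Resampling}
We now show that if a long block is forgotten, then a short block with the same starting point reveals full entropy.

\begin{lemma}\label{lem:resample}
Let $W$ be a block of length $6$ from $x$ to $y$, and let $V$ be the block of length $1$ from $x$ to $y'$. If $I(W;[y]_{12})=o(L)$, then
\[
H([y']_2\mid[x]_2,V)\ge L-o(L).
\]
\end{lemma}

\begin{proof}
Fix $\kappa>0$ and take $p$ from Lemma~\ref{lem:flat}. Write $W=(\omega,\eps)$. By \eqref{eq:indep} and the hypothesis,
\begin{equation}\label{eq:bits}
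H(\eps\mid x,\omega)\ge6m\log2-o(L),\qquad H(\eps\mid[y]_{12},\omega)\ge6m\log2-o(L);
\end{equation}
for the second bound, note that $I(\eps;[y]_{12}\mid\omega)\le I(W;[y]_{12})$.

\emph{Going back and forth.} Draw $(x^0,\omega,\eps^0)$ with the law of $(x,\omega,\eps)$. Keeping $\omega$ fixed, do the following for $i=1,\dots,p$, each time with fresh randomness.
\begin{itemize}
\item Draw $(x^i,\tilde\eps^i)$ from the conditional law of $(x,\eps)$ given $\omega$ and $[y]_{12}=[g(\omega,\eps^{i-1})x^{i-1}]_{12}$.
\item Draw $\eps^i$ from the conditional law of $\eps$ given $\omega$ and $x=x^i$.
\end{itemize}
Each triple $(x^i,\omega,\tilde\eps^i)$ and $(x^i,\omega,\eps^i)$ has the law of $(x,\omega,\eps)$, and in particular satisfies \eqref{eq:tame}. The points $g(\omega,\tilde\eps^i)x^i$ and $g(\omega,\eps^{i-1})x^{i-1}$ are $2e^{-12L}$-close. The ratio $r$ depends only on $\omega$, so
\[
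g(\omega,\tilde\eps^i)^{-1}g(\omega,\eps^{i-1})=u\bigl(b(\omega,\eps^{i-1})-b(\omega,\tilde\eps^i)\bigr).
\]
Using (G1), we obtain
\begin{equation}\label{eq:slide}
d(x^p,u(s)x^0)\le e^{-6L+o(L)},\qquad\text{where}\quad s=\sum_{i=1}^p\bigl(b(\omega,\eps^{i-1})-b(\omega,\tilde\eps^i)\bigr).
\end{equation}
Note that $|s|\le e^{o(L)}$, so $H([s]_2)\le2L+o(L)$.

\emph{The entropy of $s$.} Let $\boldsymbol\eps=(\eps^0,\tilde\eps^1,\dots,\eps^{p-1},\tilde\eps^p)$, a string of $12pm$ bits. Given all earlier draws, each of its $2p$ components has one of the two conditional entropies in \eqref{eq:bits}. So $H(\boldsymbol\eps\mid x^0,\omega)\ge12pm\log2-o(L)$.

Now $s$ is the same function of $(\omega,\boldsymbol\eps)$ as $S_{6m,p}$. Apply Lemma~\ref{lem:flat} with $\delta=e^{-3L}$, as we may since $6m\ge6L/\ell$. By \eqref{eq:rare}, its exceptional set has $\QQ$-probability $o(1)$. For all other $\omega$, each value of $[s]_3$ comes from a proportion $O(e^{-3(1-\kappa)L})$ of the strings $\boldsymbol\eps$. Hence
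\begin{equation}\label{eq:sent}
H([s]_3\mid x^0,\omega)=H(\boldsymbol\eps\mid x^0,\omega)-H(\boldsymbol\eps\mid[s]_3,x^0,\omega)\ge3(1-\kappa)L-o(L).
\end{equation}

\emph{Expanding.} Finally, draw $V$ from its conditional law given $x=x^p$. Let $g'=a(1/r')u(b')$ be its matrix and $y'=g'x^p$. The triple $(x^p,V,y')$ has the law of the triple $(x,V,y')$ in the statement. Put $Z=(x^0,\omega,V)$. By data processing and \eqref{eq:indep}, $I(V;s,x^0,\omega)\le I(V;x^p)=o(L)$. So \eqref{eq:sent} remains true when we condition on $Z$.

By \eqref{eq:slide}, the pair $(Z,[s]_2)$ determines $[x^p]_2$. Also by \eqref{eq:slide}, $y'$ is within $e^{-5L+o(L)}$ of $g'u(s)x^0=u(s/r')g'x^0$. Given $Z$ and $[s]_2$, the latter point ranges over a horocycle segment of length $e^{-L+o(L)}$, at height at most $e^{o(L)}$. By (G2), knowing $[y']_2$ then locates $s/r'$ to within $O(e^{-2L})$. Thus $(Z,[s]_2,[y']_2)$ determines $[s]_3$. We conclude that
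\begin{align*}
H([y']_2\mid[x^p]_2,V)&\ge H([y']_2\mid[s]_2,Z)-o(L)\\
&\ge H([s]_3\mid[s]_2,Z)-o(L)\\
&\ge3(1-\kappa)L-2L-o(L).
\end{align*}
Since $\kappa$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Proof of high dimension}

\begin{proof}[Proof of Proposition~\ref{prop:dim}]
We apply Corollary~\ref{cor:max} repeatedly, starting from the tight pair $(0,8)$. With $k=4$, we find that $(4,12)$ and $(4,4)$ are tight. From $(4,4)$, one application with $k=2$ and three with $k=1$ show that $(6,2)$, and then $(9,2)$, are tight.

Let $x=x_{n-10m}$, and let $W$ and $V$ be the blocks of lengths $6$ and $1$ starting at $x$, with endpoints $y$ and $y'$. Corollary~\ref{cor:max}, applied to $(4,12)$ with $k=6$ and to $(9,2)$ with $k=1$, gives
\[
I(W;[y]_{12})=o(L),\qquad H([y']_2\mid[x]_2,V)=\tfrac\alpha3L+o(L).
\]
Lemma~\ref{lem:resample} now forces $\alpha\ge3$, a contradiction.
\end{proof}

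\section{From high dimension to equidistribution}\label{sec:equi}

Mixing shows that the starting points for which Theorem~\ref{thmB} fails form a set of dimension less than $3$. By Proposition~\ref{prop:dim}, the walk avoids this set.

\begin{proof}[Proof of Theorem B$'$]
We may assume that $m_X(f)=0$ and $\|f\|_{\Lip}\le1$. Put $F_t(x)=\int f(a(t)u(s)x)\dd\sigma(s)$. For $|t|\ge1$, we get from \eqref{eq:mix} that
\begin{equation}\label{eq:L2}
\|F_t\|_{L^2}^2\ll\iint(1+|t||s-s'|)^{-c}\dd\sigma(s)\dd\sigma(s')\ll|t|^{-c_1}
\end{equation}
for some $c_1>0$. Here the pairs with $|s-s'|\le|t|^{-1/2}$ are handled by Corollary~\ref{cor:holder}. Moreover, (G1) and \eqref{eq:moment} give, for $|t|\ge1$ and $t'/t>0$,
\begin{equation}\label{eq:cont}
|F_{t'}(y')-F_t(y)|\ll|\log(t'/t)|+\bigl(|t|\,d(y,y')\bigr)^{\gamma/2}.
\end{equation}

Let $\kappa=\min(\gamma/5,c_1/20)$. For large $L$, consider the set
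\[
E=\bigl\{y:\ \hgt(y)\le e^{L/4},\ \ |F_\tau(y)|\ge e^{-\kappa L}\text{ for some }\tau\text{ with }e^{L/4}\le|\tau|\le e^{L/2}\bigr\}.
\]
If $y'$ is within $e^{-L}$ of $E$, then \eqref{eq:cont} gives
\[
\int_{|\tau|\ge e^{L/4}}|F_\tau(y')|^2\,\frac{\mathrm d\tau}{|\tau|}\gg e^{-3\kappa L}.
\]
By \eqref{eq:L2}, the integral of the left side over $y'\in X$ is $O(e^{-c_1L/4})$. So the $e^{-L}$-neighbourhood of $E$ has measure $O(e^{-2\kappa L})$. By (G2), balls of radius $e^{-L}/2$ centred in $E$ have measure $\gg e^{-3L}$. Hence $E$ is covered by at most $e^{(3-\kappa)L}$ balls of radius $e^{-L}$.

Let $C$ be as in Proposition~\ref{prop:dim}; we are free to enlarge it. Given $t$ and $x_0$, define $L$ by $|t|=e^{(2C\ell+3/8)L}$, and put $n=\lceil2CL\rceil$. We may assume that $L$ is large and that $\hgt(x_0)\le e^L$, since otherwise the theorem is trivial for small $c$. By \eqref{eq:cocycle},
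\[
F_t(x_0)=\E\,F_{tR_n}(x_n).
\]
Outside an event of probability $O(e^{-cL})$, we have $e^{L/4}\le|tR_n|\le e^{L/2}$ by \eqref{eq:cramer}, $\hgt(x_n)\le e^{L/4}$ by Lemma~\ref{lem:rec}, and $x_n\notin E$ by Proposition~\ref{prop:dim}. In that case $|F_{tR_n}(x_n)|<e^{-\kappa L}$. Hence $|F_t(x_0)|\ll e^{-cL}$, as required.
\end{proof}

\begin{remark}[Other lattices]\label{rem:lattices}
Although Theorem~\ref{thmA} does not need it, the proof gives Theorem B$'$ for $t\ge1$ on $\SL_2(\R)/\Lambda$, for any lattice $\Lambda$. Take $X=\{g:\det g=\pm1\}/\Lambda$, which has two components, and extend a test function of mean zero by $0$ on the second one. By reduction theory, the cusps give a discrete $\Lambda$-invariant set $\mathcal V\subseteq\R^2\smallsetminus\{0\}$ (empty if $\Lambda$ is cocompact) with two properties: $|\det(v,w)|\ge1$ for non-parallel $v,w\in\mathcal V$, and (G2) holds for $\hgt(g\Lambda)=\max(1,\sup_{v\in\mathcal V}|gv|^{-1})$. In Lemma~\ref{lem:rec}, use $g\mathcal V$ in place of the non-zero lattice vectors. Nothing else changes.
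\end{remark}

\section{The dichotomy}\label{sec:dich}

We deduce from Theorem B$'$ a Borel--Cantelli lemma whose criterion does not involve $\sigma$. Applying it both to $\sigma$ and to Lebesgue measure reduces Theorem A$'$ to Khintchine's theorem.

\subsection{A Borel--Cantelli lemma}

\begin{proposition}\label{prop:BC}
There is $\eta>0$, depending on $\sigma$, with the following property. Let $\theta>1$ and $T_i=\theta^i$, and let $f_i:X\to[0,1]$ satisfy $\|f_i\|_{\Lip}\ll e^{\eta T_i}$. Then the series
\[
\sum_if_i\bigl(a(e^{T_i})u(s)\Z^2\bigr)
\]
converges for $\sigma$-almost every $s$ if $\sum_im_X(f_i)<\infty$, and diverges for $\sigma$-almost every $s$ otherwise.
\end{proposition}

\begin{proof}
By splitting the indices into finitely many arithmetic progressions, we may assume that $T_i\ge4T_{i-1}$. Start the walk at $x_0=\Z^2$. Put $n_i=\lceil2T_i/\ell\rceil$, and let $\mathcal F_i$ be generated by the first $n_i$ steps. Define
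\[
Y_i=f_i\bigl(a(e^{T_i})u(b_\infty)\Z^2\bigr),\qquad Y_i'=f_i\bigl(a(e^{T_i})u(b_{n_i})\Z^2\bigr).
\]
Recall that $b_\infty=b_{n_i}+R_{n_i}s_{n_i}$ has law $\sigma$. By \eqref{eq:moment}, \eqref{eq:cramer} and Lemma~\ref{lem:rec}, the bounds
\begin{equation}\label{eq:good}
e^{-3T_i}\le|R_{n_i}|\le e^{-7T_i/4},\qquad|s_{n_i}|\le e^{T_i/4},\qquad\hgt(x_{n_i})\le e^{\eta T_i}
\end{equation}
fail with a probability that is summable in $i$. When they hold, $|Y_i-Y_i'|\ll e^{(\eta-1/2)T_i}$. So $\sum_i\E|Y_i-Y_i'|<\infty$ if $\eta<1/2$.

By \eqref{eq:cocycle},
\[
\E[Y_i\mid\mathcal F_{i-1}]=\int f_i\bigl(a(e^{T_i}R_{n_{i-1}})u(s)x_{n_{i-1}}\bigr)\dd\sigma(s).
\]
When \eqref{eq:good} holds for $i-1$, we have $|e^{T_i}R_{n_{i-1}}|\ge e^{T_i/4}$. By Theorem B$'$, with its exponent $c$, the integral is then $m_X(f_i)+O(e^{(2\eta-c/4)T_i})$. Taking $\eta<c/8$, we find that almost surely
\[
\sum_i|Y_i-Y_i'|<\infty\qquad\text{and}\qquad\sum_i\bigl|\E[Y_i'\mid\mathcal F_{i-1}]-m_X(f_i)\bigr|<\infty.
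\]
The variables $Y_i'\in[0,1]$ are adapted to $(\mathcal F_i)$. A martingale with bounded increments almost surely either converges or is unbounded both above and below \cite[Theorem~4.3.1]{Dur}. Therefore $\sum Y_i'$ and $\sum\E[Y_i'\mid\mathcal F_{i-1}]$ almost surely converge or diverge together, which proves the proposition.
\end{proof}

\subsection{Comparison with Lebesgue measure}
Let $\Leb$ denote Lebesgue measure on $[0,1]$, which is self-similar. Fix $\eta\in(0,1)$ such that Proposition~\ref{prop:BC} holds with exponent $2\eta$ for both $\sigma$ and $\Leb$. For a function $\psi$, put $\psi^+(q)=2\psi(\lceil q/2\rceil)$.

\begin{lemma}\label{lem:compare}
If $\psi$ is non-increasing and $q^{-1-\eta}\le\psi(q)\le q^{-1}$ for all $q$, then
\[
\sigma(W(\psi))\le\Leb(W(\psi^+))\qquad\text{and}\qquad\Leb(W(\psi))\le\sigma(W(\psi^+)).
\]
\end{lemma}

\begin{proof}
We use Dani's correspondence, as in \cite{KM}. Let $T_i=(1+\eta)^i$ and $N_i=e^{T_i/2}$, so that $N_{i+1}=N_i^{1+\eta}$. Let $A_i\subseteq X$ be the set of lattices containing a vector $v=(v_1,v_2)$ with
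\begin{equation}\label{eq:target}
1\le v_2\le N_i^\eta,\qquad|v_1|<N_i\,\psi(\lceil N_iv_2\rceil).
\end{equation}
Put $f_i=\max(0,1-N_i^{4\eta}d(\cdot,A_i))$, so that $\|f_i\|_{\Lip}\ll e^{2\eta T_i}$. Let $\mathcal D$ be the set of $s$ for which $\sum_if_i(a(e^{T_i})u(s)\Z^2)=\infty$. By Proposition~\ref{prop:BC}, $\sigma(\mathcal D)=\Leb(\mathcal D)$. It remains to check that $W(\psi)\subseteq\mathcal D\subseteq W(\psi^+)$.

The lattice $a(e^{T_i})u(s)\Z^2$ consists of the vectors $(N_i(qs-p),q/N_i)$ with $p,q\in\Z$. A solution of $|qs-p|<\psi(q)$ with $N_i\le q\le N_{i+1}$ thus places this lattice in $A_i$, where $f_i=1$. This gives the first inclusion.

Conversely, suppose that $f_i$ is positive at this lattice. A vector $v$ satisfying \eqref{eq:target} has norm $O(N_i^\eta)$, so the lattice has a vector within $O(N_i^{-3\eta})$ of some such $v$. We have $v_2\ge1$ and $N_i\psi(\lceil N_iv_2\rceil)\gg N_i^{-2\eta-\eta^2}$, and for large $i$ the error is negligible compared with both. We obtain $(p,q)$ with $N_i/2\le q\le2N_iv_2$ and
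\[
|qs-p|<2\psi(\lceil N_iv_2\rceil)\le\psi^+(q).
\]
This gives the second inclusion.
\end{proof}

\begin{proof}[Proof of Theorem A$'$]
Suppose that $\sum\psi(q)<\infty$. By monotonicity, $\psi(q)\le1/q$ for large $q$. The function $\psi_1(q)=\max\bigl(\min(\psi(q),q^{-1}),q^{-1-\eta}\bigr)$ therefore satisfies $W(\psi)\subseteq W(\psi_1)$ and $\sum\psi_1^+(q)<\infty$. By Lemma~\ref{lem:compare} and Khintchine's theorem, $\sigma(W(\psi))\le\Leb(W(\psi_1^+))=0$.

Suppose now that $\sum\psi(q)=\infty$. Put $\psi_1(q)=\max\bigl(\min(\tfrac12\psi(2q),q^{-1}),q^{-1-\eta}\bigr)$. By Cauchy's condensation test, $\sum\psi_1(q)=\infty$. By Lemma~\ref{lem:compare} and Khintchine's theorem, $\sigma(W(\psi_1^+))=1$. Since $\psi_1^+(q)\le\max(\psi(q),8q^{-1-\eta})$, we have
\[
W(\psi_1^+)\subseteq W(\psi)\cup W(q\mapsto8q^{-1-\eta}).
\]
The last set is $\sigma$-null by the convergent case, so $\sigma(W(\psi))=1$.
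\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} S. Baker and A. Banaji, \emph{Polynomial Fourier decay for fractal measures and their pushforwards}, arXiv:2401.01241.

\bibitem{BH} T. B\'enard and W. He, \emph{Multislicing and effective equidistribution for random walks on some homogeneous spaces}, Ann. of Math., to appear.

\bibitem{BHZ} T. B\'enard, W. He and H. Zhang, \emph{Khintchine dichotomy for self-similar measures}, J. Amer. Math. Soc. 39 (2026), 587--623.

\bibitem{BHZ2} T. B\'enard, W. He and H. Zhang, \emph{Khintchine dichotomy and Schmidt estimates for self-similar measures on $\R^d$}, arXiv:2508.09076.

\bibitem{BP} P. Bougerol and N. Picard, \emph{Strict stationarity of generalized autoregressive processes}, Ann. Probab. 20 (1992).

\bibitem{Bou} J. Bourgain, \emph{The discretized sum-product and projection theorems}, J. Anal. Math. 112 (2010).

\bibitem{DJ} S. Datta and S. Jana, \emph{On Fourier asymptotics and effective equidistribution}, arXiv:2407.11961.

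\bibitem{Dur} R. Durrett, \emph{Probability: Theory and Examples}, 5th ed., Cambridge University Press, 2019.

\bibitem{EFS} M. Einsiedler, L. Fishman and U. Shapira, \emph{Diophantine approximations on fractals}, Geom. Funct. Anal. 21 (2011).

\bibitem{EMV} M. Einsiedler, G. Margulis and A. Venkatesh, \emph{Effective equidistribution for closed orbits of semisimple groups on homogeneous spaces}, Invent. Math. 177 (2009).

\bibitem{EM} A. Eskin and G. Margulis, \emph{Recurrence properties of random walks on finite volume homogeneous manifolds}, in Random Walks and Geometry, de Gruyter, 2004.

\bibitem{EMi} A. Eskin and M. Mirzakhani, \emph{Invariant and stationary measures for the $\SL(2,\R)$ action on moduli space}, Publ. Math. IH\'ES 127 (2018).

\bibitem{GSSY} D. Galicer, S. Saglietti, P. Shmerkin and A. Yavicoli, \emph{$L^q$ dimensions and projections of random measures}, Nonlinearity 29 (2016).

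\bibitem{Han} T. S. Han, \emph{Nonnegative entropy measures of multivariate symmetric correlations}, Inform. and Control 36 (1978).

\bibitem{Kau} R. Kaufman, \emph{On Bernoulli convolutions}, Contemp. Math. 26 (1984).

\bibitem{KL} O. Khalil and M. Luethi, \emph{Random walks, spectral gaps, and Khintchine's theorem on fractals}, Invent. Math. 232 (2023).

\bibitem{Kh} A. Khintchine, \emph{Einige S\"atze \"uber Kettenbr\"uche, mit Anwendungen auf die Theorie der Diophantischen Approximationen}, Math. Ann. 92 (1924).

\bibitem{KLW} D. Kleinbock, E. Lindenstrauss and B. Weiss, \emph{On fractal measures and Diophantine approximation}, Selecta Math. 10 (2004).

\bibitem{KM} D. Kleinbock and G. Margulis, \emph{Logarithm laws for flows on homogeneous spaces}, Invent. Math. 138 (1999).

\bibitem{LY} F. Ledrappier and L.-S. Young, \emph{The metric entropy of diffeomorphisms I, II}, Ann. of Math. 122 (1985).

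\bibitem{Mahler} K. Mahler, \emph{Some suggestions for further research}, Bull. Austral. Math. Soc. 29 (1984).

\bibitem{OSW} W. O'Regan, P. Shmerkin and H. Wang, \emph{Simple proofs of discretised projection theorems}, arXiv:2511.21656.

\bibitem{Rat} M. Ratner, \emph{The rate of mixing for geodesic and horocycle flows}, Ergodic Theory Dynam. Systems 7 (1987).

\bibitem{Shao} L. Shao, \emph{Khintchine dichotomy for images of self-similar measures and almost random walks}, arXiv:2610.13099.

\bibitem{Shm} P. Shmerkin, \emph{A non-linear version of Bourgain's projection theorem}, J. Eur. Math. Soc. 25 (2023).

\bibitem{SW} D. Simmons and B. Weiss, \emph{Random walks on homogeneous spaces and Diophantine approximation on fractals}, Invent. Math. 216 (2019).

\bibitem{Tao} T. Tao, \emph{Sumset and inverse sumset theory for Shannon entropy}, Combin. Probab. Comput. 19 (2010).

\bibitem{Tsu} M. Tsujii, \emph{On the Fourier transforms of self-similar measures}, Dyn. Syst. 30 (2015).

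\bibitem{Weiss} B. Weiss, \emph{Almost no points on a Cantor set are very well approximable}, Proc. R. Soc. Lond. A 457 (2001).

\bibitem{Yu} H. Yu, \emph{Rational points near self-similar sets}, arXiv:2101.05910.

\end{thebibliography}
\end{document}
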